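\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Polynomials of least deviation for $0<p<1$]{Polynomials of least deviation in $L^p$, $0<p<1$: uniqueness and Bernstein--Szeg\H{o} asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monic polynomials that minimize $\int|P|^pw$ on an interval in the non-convex range $0<p<1$. A Pearson equation for the weight determines the second variation at every stationary point, and this leads to uniqueness theorems. First, the extremal polynomial of every degree is shown to be unique for every log-concave weight, in particular for $w\equiv1$ on $[-1,1]$. Next, all Jacobi weights are treated. Here uniqueness holds from an explicit degree on, and an explicit number of zeros sit at the endpoints. We then consider Jacobi weights with exponents at least $(p-1)/2$, multiplied by a positive H\"older function of order $s$. Uniqueness holds in all large degrees when $s>1-p$, and it can fail in every odd degree when $s=1-p$. Finally, for $s>1-p$, the Bernstein--Szeg\H{o} asymptotic formula is proved on the interval itself, together with the asymptotic position of the zeros.
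\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The search for the monic polynomial of degree $n$ that minimizes
\begin{align}\label{eq:problem}
\int_I|P(x)|^p\,w(x)\dd x
\end{align}
on an interval $I$ goes back to Chebyshev, Korkin and Zolotarev. For $p=2$ the solution is the orthogonal polynomial. For $p\geq1$ the problem is convex and, when the weight is positive, it has a single solution. The behavior of this solution for large $n$ is also well understood. The formula of Bernstein and Szeg\H{o} for orthogonal polynomials~\cite[Chapter XII]{Szego} was extended to $p>1$ by Lubinsky and Saff~\cite{LS} off the interval, and to $p\geq1$ by Kro\'o and Peherstorfer~\cite{KP1,KP2} on the interval.

For $0<p<1$ convexity is lost. This range was studied in 1988 by Kro\'o and Saff~\cite{KS}. The minimizers can be identified when the problem has a hidden rotational symmetry, as it does for the Chebyshev weight. For general measures they need not be unique, see~\cite{AZ1} and the appendix of~\cite{Simanek}. Much is known about the minimal value of~\eqref{eq:problem} for all $p>0$, see~\cite{AZ1,AZ2}, and far less about the polynomials that attain it. To our knowledge, their uniqueness has remained open even for $w\equiv1$ on $[-1,1]$, and so has their pointwise asymptotic behavior on the interval.

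There has been recent progress on a related question, the point evaluation problem in the Paley--Wiener space $PW^p$. Brevig, Chirre, Ortega-Cerd\`a and Seip~\cite{BCOS} derived the first variation with respect to the zeros. Bondarenko, Ortega-Cerd\`a and Seip~\cite{BOS} observed, for $p>1$, that the Jacobian of the resulting equations is diagonal at the solution. Ortega-Cerd\`a, Radchenko and Seip~\cite{ORS} then proved uniqueness for all $p>0$. They found a first order differential equation for a Cauchy transform and, from it, a conformal map onto an explicit domain. They also announce work on a polynomial counterpart of their problem. An explicit domain is not available for a general weight.

In this paper we settle the uniqueness question for three classes of weights. The first consists of all log-concave weights, on bounded or unbounded intervals. For these the extremal polynomial is unique in every degree (Theorem~\ref{teo:logconcave}). The second consists of all Jacobi weights $(1-x)^\alpha(1+x)^\beta$. Uniqueness holds in every degree if $\alpha,\beta>-(1+p)/2$. For smaller exponents some zeros are absorbed by the endpoints, and uniqueness holds as soon as the degree is large enough to supply them (Theorem~\ref{teo:Jacobi}). The third class consists of Jacobi weights with $\alpha,\beta\geq(p-1)/2$ multiplied by a positive H\"older function of order $s>1-p$. Here uniqueness holds in all large degrees (Theorem~\ref{teo:Holder}), and the exponent $1-p$ is sharp (Proposition~\ref{pro:sharp}). For this last class we also prove the Bernstein--Szeg\H{o} formula on the interval (Theorem~\ref{teo:asymptotics}).

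The method is to show, by means of the Pearson equation of the weight, that every stationary point is a nondegenerate local minimum, and then to count stationary points by a deformation to $p=2$. Several ingredients have antecedents. Counting by deformation is familiar from generalized Gaussian quadrature~\cite{BBD}, and log-concavity plays a similar role in the uniqueness of optimal quantizers~\cite{Trushkin}. The diagonal form of the Hessian is the analogue of the observation in~\cite{BOS}. Our differential equations, which for $p=2$ belong to the theory of semiclassical weights~\cite{Magnus}, are weighted analogues of the one in~\cite{ORS}. That paper also contains versions of the splitting of a multiple zero and of the local analysis at a simple zero used below. All these steps are proved here.

The paper is organized in five further sections. In \S~\ref{sec:2} we compute the second variation, and in \S~\ref{sec:3} we show that stationary points cannot be lost under a deformation. Log-concave and Jacobi weights are the subject of \S~\ref{sec:4}. In \S~\ref{sec:5} we prove an a priori estimate for H\"older weights and find the critical exponent. The asymptotic formulas are derived in \S~\ref{sec:6}.

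\section{Stationary polynomials and Pearson equations}\label{sec:2}

\subsection{Extremal and stationary polynomials}

Let $I=(a,b)$ with $-\infty\leq a<b\leq\infty$. A \emph{weight} is a positive continuous function $w$ on $I$ with finite moments of all orders, extended by zero to $\R$. A monic polynomial of degree $n\geq1$, with complex coefficients, is \emph{extremal} if it minimizes~\eqref{eq:problem}. In this section and the next, $p$ is any positive number.

Extremal polynomials exist, because~\eqref{eq:problem} is continuous, homogeneous and positive on the nonzero polynomials of degree at most $n$. Their zeros lie in $\bar I$, since replacing any other zero by the nearest point of $\bar I$ decreases the integral. We therefore write
\begin{align*}
\xi&=(x_1,\dots,x_n), & P(x)&=\prod_{j=1}^n(x-x_j), & F(\xi)&=\int_I|P|^pw\dd x,
\end{align*}
and $\Omega:=\{\xi: a<x_1<\dots<x_n<b\}$. We also use the probability density and the mean
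\begin{align*}
\rho&:=\frac{|P|^pw}{F}, & \langle\varphi\rangle&:=\int_I\varphi\rho\dd x .
\end{align*}

Two kinds of weights will be used in the deformations. A weight is \emph{log-concave} if $\log w$ is concave on $I$. It is then bounded, unimodal and locally Lipschitz on $I$, and it decays exponentially at an infinite end of $I$. Hence it has bounded variation on $\R$, and $|\mathrm dw|$ has finite moments. A weight is \emph{of Jacobi type} if $I=(-1,1)$ and
\begin{align}\label{eq:Jacobitype}
w(x)&=(1-x)^\alpha(1+x)^\beta e^{V(x)}, & \alpha,\beta&>-1,
\end{align}
with a real $V\in C^\infty[-1,1]$.

\begin{lemma}\label{lem:C2}
If $w$ is locally Lipschitz on $I$, then $F$ is of class $C^2$ on $\Omega$, its derivatives up to order two are jointly continuous in $(\xi,p)$, and
\begin{align}\label{eq:derivatives}
\partial_jF&=-pF\Big\langle\frac1{x-x_j}\Big\rangle, &
\partial_i\partial_jF&=p^2F\Big\langle\frac1{(x-x_i)(x-x_j)}\Big\rangle,\quad i\neq j.
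\end{align}
\end{lemma}

\begin{proof}
Near a given point of $\Omega$, split the integral by a smooth partition of unity that separates the zeros. The part away from the zeros is smooth. The part near $x_j$ is $\int|x-x_j|^pu(x)\dd x$, where $u$ is Lipschitz, has compact support, and depends smoothly on $p$ and on the other zeros. Its first and second derivatives in $x_j$ are the integrals of $u$ and of $u'$ against the kernel $-p|x-x_j|^p/(x-x_j)$. This kernel depends continuously on $(x_j,p)$ in $L^1_{\mathrm{loc}}$, and the assertions follow.
\end{proof}

The integrals in~\eqref{eq:derivatives} converge absolutely. Suppose that $\alpha$, $\beta$ and $V$ in~\eqref{eq:Jacobitype} depend affinely on a parameter $t$. The same proof shows that the continuity is joint in $t$ as well, and that $\nabla F$ is continuously differentiable in $t$, with differentiation under the integral sign.

\begin{defi}
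The polynomial $P$, or the point $\xi$, is \emph{stationary} if $\xi\in\Omega$ and
\begin{align}\label{eq:stationary}
\Big\langle\frac1{x-x_j}\Big\rangle&=0, & j&=1,\dots,n.
\end{align}
\end{defi}

\begin{rem}\label{rem:p2}
For $p=2$, condition~\eqref{eq:stationary} says that $P$ is orthogonal to the polynomials $P/(x-x_j)$, which span the polynomials of degree less than $n$. So the orthogonal polynomial is the one and only stationary polynomial.
\end{rem}

\subsection{The second variation}

\begin{pro}[Second variation]\label{pro:Hessian}
Let $w$ be log-concave and $\sigma=1$, or let $w$ be of Jacobi type and $\sigma=1-x^2$. Denote by $\sigma_2$ the coefficient of $x^2$ in $\sigma$. At a stationary point the Hessian of $F$ is diagonal, and
\begin{align}\label{eq:Theta}
\sigma(x_i)\,\partial_i^2F&=pF\,\Theta_i, &
\Theta_i&:=(1-np)\sigma_2-\frac1F\int_\R\frac{|P(x)|^p}{x-x_i}\dd(\sigma w)(x).
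\end{align}
\end{pro}

\begin{proof}
The mixed derivatives vanish by~\eqref{eq:derivatives}, partial fractions and~\eqref{eq:stationary}. For every $\xi\in\Omega$ we have $\int_\R\mathrm d(\sigma w|P|^p)=0$. Expanding by the product rule, and using $\sigma(x)=\sigma(x_j)+\sigma_2(x+x_j)(x-x_j)$, we get
\begin{align*}
\sum_{j=1}^n\sigma(x_j)\,\partial_jF=\int_\R|P|^p\dd(\sigma w)+p\sigma_2\int_I|P|^pw\sum_{j=1}^n(x+x_j)\dd x .
\end{align*}
Differentiate this identity in $x_i$ at a stationary point. This is allowed because $\mathrm d(\sigma w)$ has a bounded density near $x_i$. The left hand side gives $\sigma(x_i)\partial_i^2F$. Since $\langle x/(x-x_i)\rangle=1$, the last term gives $p\sigma_2(1-np)F$, and~\eqref{eq:Theta} follows.
\end{proof}

A weight of Jacobi type satisfies the Pearson equation
\begin{align}\label{eq:Pearson}
(\sigma w)'&=(\tau+\sigma V')\,w, & \tau(x)&=\beta-\alpha-(\alpha+\beta+2)x,
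\end{align}
and $\sigma w$ vanishes at $\pm1$. For such a weight~\eqref{eq:Theta} becomes
\begin{align}\label{eq:ThetaJacobi}
\Theta_i&=N-\Big\langle\frac{\sigma V'}{x-x_i}\Big\rangle, & N&:=np+\alpha+\beta+1 .
\end{align}

\section{Repulsion of the zeros and continuation}\label{sec:3}

\subsection{Two model integrals}

The next lemma describes a cluster of zeros after rescaling, at an interior point and at an endpoint.

\begin{lemma}\label{lem:model}
Let $y_1,\dots,y_k$ be real and not all zero, and put
\begin{align*}
\mu&=kp, & Y(u)&=\prod_{j=1}^k|u-y_j|^p, & Z(u)&=Y(u)-|u|^\mu .
\end{align*}
Assume one of the following:
\begin{enumerate}
\item[i)] $\sum_jy_j=0$, $\alpha=0$ and $\omega\equiv1$ on $\R$;
\item[ii)] all $y_j\geq0$, $\alpha>-1$, $2\alpha+p+1>0$, and $\omega(u)=u^\alpha$ for $u>0$, $\omega(u)=0$ for $u\leq0$.
\end{enumerate}
Then, for all large $L$, we have $\int_{-L}^LZ\omega\dd u<0$ and
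\begin{align*}
D(L):=(1+\alpha+\mu)\int_{-L}^LY\omega\dd u-L\,(Y\omega)(L)-L\,(Y\omega)(-L)<0 .
\end{align*}
\end{lemma}

\begin{proof}
The value of $D(L)$ does not change if $Y$ is replaced by $Z$. Put $d=2$ in case i), $d=1$ in case ii), and $\nu=1+\alpha+\mu-d$. At infinity, on the support of $\omega$, we have $Z(u)\sim-c|u|^{\mu-d}$ with $c>0$.

If $\nu>0$, then $\int_{-L}^LZ\omega\to-\infty$, and $D(L)\sim-c'(d/\nu)L^\nu$ with $c'>0$. If $\nu=0$, the integral tends to $-\infty$ and the boundary terms stay bounded. If $\nu<0$, the boundary terms tend to zero and $\mu<1$, and it remains to prove that $\int_\R Z\omega<0$. By the inequality of the arithmetic and geometric means,
\begin{align}\label{eq:AMGM}
Z(u)\leq\frac1k\sum_{j=1}^k\big(|u-y_j|^\mu-|u|^\mu\big).
\end{align}

In case i) the integral over $[-L,L]$ of each term on the right tends to zero. The $y_j$ are not all equal, so~\eqref{eq:AMGM} is strict for large $u$, and the claim follows.

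In case ii) the $j$-th term integrates against $\omega$ to $y_j^{1+\alpha+\mu}S$, where
\begin{align*}
S=\int_0^\infty\big(|u-1|^\mu-u^\mu\big)u^\alpha\dd u .
\end{align*}
Here $\alpha+\mu<0$, so $a_1:=\alpha+1\in(0,1)$ and $a_2:=-1-\alpha-\mu\in(-1,0)$. Split the integral at $1$ and substitute $u\mapsto1/u$ in the unbounded part. In terms of the analytically continued beta function this gives $S=\mathrm B(a_1,\mu+1)+\mathrm B(a_2,\mu+1)$. By the reflection formula,
\begin{align*}
S=\frac2\pi\,\Gamma(\mu+1)\Gamma(a_1)\Gamma(a_2)\,\sin\frac{\pi\mu}2\,\sin\frac{\pi(2\alpha+\mu+1)}2 .
\end{align*}
As $0<2\alpha+\mu+1<1$ and $\Gamma(a_2)<0$, we obtain $S<0$.
\end{proof}

\subsection{Zeros of extremal polynomials}

For $\alpha>-1$ define
\begin{align*}
\kappa(\alpha):=\min\big\{k\in\{0,1,2,\dots\}:\ 2(\alpha+kp)+p+1>0\big\}.
\end{align*}
Thus $\kappa(\alpha)=0$ exactly when $\alpha>-(1+p)/2$.

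\begin{pro}\label{pro:zeros}
Let $P$ be extremal for a weight $w$.
\begin{enumerate}
\item[i)] The zeros of $P$ in $I$ are simple.
\item[ii)] If $w$ has the form~\eqref{eq:Jacobitype} with $V$ continuous on $[-1,1]$, the multiplicities of $1$ and $-1$ as zeros of $P$ are at most $\kappa(\alpha)$ and $\kappa(\beta)$.
\item[iii)] If $w$ is log-concave, $P$ does not vanish at a finite endpoint of $I$.
\end{enumerate}
\end{pro}

\begin{proof}
i) Suppose that $c\in I$ is a zero of multiplicity $k\geq2$. Replace it by the zeros $c+\delta y_j$, with $y_j$ as in Lemma~\ref{lem:model}~i), and fix a large $L>\max|y_j|$. For $|x-c|>L\delta$ the modulus of the polynomial does not increase, by the inequality of the means. On $|x-c|\leq L\delta$ the integral changes by
\begin{align*}
\delta^{1+kp}\Big(C\int_{-L}^LZ\dd u+o(1)\Big),\qquad \delta\to0^+,
\end{align*}
with $C>0$. This is negative for small $\delta$, a contradiction.

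ii) Suppose that $1$ has multiplicity $k>\kappa(\alpha)$. Absorb $k-1$ of these zeros into the weight and move the remaining one to $1-\delta$. The new exponent $\alpha+(k-1)p$ satisfies the hypothesis of Lemma~\ref{lem:model}~ii), so the same argument applies. The point $-1$ is symmetric.

iii) If $P=(x-b)^kR$ with $k\geq1$, the derivative of $\delta\mapsto\int|x-b+\delta|^{kp}|R|^pw\dd x$ at $\delta=0$ equals $-kp\int_I(b-x)^{kp-1}|R|^pw\dd x$, which is negative. The point $a$ is symmetric.
\end{proof}

\subsection{Counting stationary polynomials}

\begin{defi}
A family $(p_t,w_t)$, $0\leq t\leq1$, is an \emph{admissible path} if $p_t$ is positive and continuous in $t$, and one of the following holds:
\begin{enumerate}
\item[i)] $w_t=w$ is a fixed log-concave weight;
\item[ii)] $w_t=(1-x)^\alpha(1+x)^\beta e^{tV}$ is of Jacobi type, and $\alpha,\beta>-(1+p_t)/2$ for all $t$.
\end{enumerate}
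\end{defi}

By Proposition~\ref{pro:zeros}, every extremal polynomial along an admissible path is stationary.

\begin{pro}[Continuation]\label{pro:continuation}
Fix $n$. If $\Theta_1,\dots,\Theta_n>0$ at all stationary points along an admissible path, then the number of stationary points is finite and independent of $t$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:C2}, Proposition~\ref{pro:Hessian} and the implicit function theorem, it suffices to prove that the set of stationary pairs $(t,\xi)$ is compact in $[0,1]\times\Omega$. Take a sequence of such pairs along which $t$ converges and each zero converges in $[-\infty,\infty]$. We omit the index of the sequence and write $p=p_t$. There are three possibilities to exclude.

\emph{Step 1: zeros tending to infinity.} Here $w$ is log-concave. Suppose that exactly $k\geq1$ zeros are unbounded. Let $Q$ be the product of the factors $1-x/x_j$ over these zeros, let $R$ be the monic polynomial with the remaining zeros, and put $v=|R|^pw$. Since
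\begin{align*}
|\mathrm dv|\leq|R|^p|\mathrm dw|+p|R|^pw\sum_{R(x_j)=0}\frac{\mathrm dx}{|x-x_j|},
\end{align*}
every absolute moment of $|\mathrm dv|$ is bounded along the sequence. Summing the relations $\langle x/(x-x_j)\rangle=1$ over the zeros of $Q$ gives
\begin{align*}
kp\int|Q|^pv\dd x=\int x\,(|Q|^p)'\,v\dd x=-\int\big(|Q|^p-1\big)\dd(xv).
\end{align*}
Now $|Q|^p\to1$ locally uniformly, with a uniform polynomial bound. So the right hand side tends to zero, whereas the left hand side has a positive limit. Hence all zeros are bounded.

\emph{Step 2: zeros tending to an endpoint, for $w$ log-concave.} Suppose that exactly $k\geq1$ zeros tend to $b$. Let $Q$ be the monic polynomial with these zeros, and put $v=|P/Q|^pw$. The moments of $|\mathrm dv|$ are bounded as before. Summing~\eqref{eq:stationary} over the zeros of $Q$ gives
\begin{align*}
0=\int|Q|^p\dd v=\int|x-b|^{kp}\dd v+o(1)=kp\int_I(b-x)^{kp-1}v\dd x+o(1).
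\end{align*}
The last integral is bounded away from zero, a contradiction. The endpoint $a$ is symmetric.

\emph{Step 3: the remaining clusters.} Suppose that exactly $k\geq2$ zeros tend to a point of $I$. Let $c$ be their arithmetic mean, let $\delta$ be their largest distance to $c$, and use the coordinate $x=c+\delta u$. If instead the weight is of Jacobi type and exactly $k\geq1$ zeros tend to $1$, let $\delta$ be their largest distance to $1$ and use $x=1-\delta u$. The point $-1$ is symmetric. Let $y_j$ be the coordinates of the zeros in the cluster, so that $\max|y_j|=1$. Along a subsequence they converge to a configuration as in case i) or ii) of Lemma~\ref{lem:model}, whose notation we adopt. Fix $L>1$ with $D(L)<0$ for the limit configuration.

Replace each $y_j$ by $\lambda y_j$. By stationarity, the derivative of $F$ at $\lambda=1$ is zero. On the part of $I$ where $|u|>L$, the logarithmic derivative of the integrand is $-p\sum_jy_j/(u-y_j)$. This is negative in case ii). In case i) it equals $-p\sum_jy_j^2/(u(u-y_j))$ and is negative too.

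The rest of $F$ is, up to a positive factor independent of $\lambda$,
\begin{align*}
\int_{-L}^L\prod_j|u-\lambda y_j|^p\,\omega(u)v(u)\dd u
=\lambda^{1+\alpha+\mu}\int_{-L/\lambda}^{L/\lambda}Y(u)\,\omega(u)\,v(\lambda u)\dd u .
\end{align*}
Here $v$ collects the other zeros and the Lipschitz part of the weight, normalized by $v(0)=1$. Thus $v\to1$ and $v'\to0$ uniformly on bounded subsets of the support of $\omega$. The derivative of the last expression at $\lambda=1$ therefore tends to $D(L)<0$. So the derivative of $F$ is eventually negative, a contradiction.
\end{proof}

\section{Uniqueness for log-concave and Jacobi weights}\label{sec:4}

From now on $0<p<1$.

\subsection{Log-concave weights}

\begin{teo}\label{teo:logconcave}
Let $w$ be a log-concave weight on a bounded or unbounded interval $I$. For every $n\geq1$ the extremal polynomial is unique. Its zeros are simple, lie in $I$, and form the only solution of~\eqref{eq:stationary} in $\Omega$.
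\end{teo}

\begin{proof}
The right derivative $\ell$ of $\log w$ is nonincreasing, and
\begin{align*}
\mathrm dw=\ell w\dd x+w(a^+)\delta_a-w(b^-)\delta_b,
\end{align*}
where terms at infinite endpoints are omitted. For any positive exponent, \eqref{eq:Theta} and~\eqref{eq:stationary} give
\begin{align*}
\Theta_i=-\Big\langle\frac{\ell(x)-\ell(x_i)}{x-x_i}\Big\rangle+\frac{\rho(a^+)}{x_i-a}+\frac{\rho(b^-)}{b-x_i}.
\end{align*}
All three terms are nonnegative. If the first one vanishes, $\ell$ is constant. In that case integrability forces $I$ to have a finite endpoint, and the corresponding term is positive. So $\Theta_i>0$ at every stationary point.

Apply Proposition~\ref{pro:continuation} with $p_t=(1-t)p+2t$. By Remark~\ref{rem:p2} there is exactly one stationary polynomial, and by Proposition~\ref{pro:zeros} every extremal polynomial is stationary.
\end{proof}

\begin{rem}
The theorem covers $w\equiv1$ on $(-1,1)$, the Laguerre weights $x^\alpha e^{-x}$ with $\alpha\geq0$, and the Freud weights $e^{-|x|^m}$ with $m\geq1$. When $I$ and $w$ are symmetric, it implies $P(-x)=(-1)^nP(x)$.
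\end{rem}

\subsection{Jacobi weights}

We now take $V=0$ in~\eqref{eq:Jacobitype}, so that $\Theta_i=N$. The Pearson equation yields an equioscillation property, in which means of order $-p$ take the place of maxima.

\begin{pro}[Equioscillation]\label{pro:equi}
Let $P$ be stationary for $w=(1-x)^\alpha(1+x)^\beta$. Then
\begin{align}\label{eq:equi}
N\int_{x_j}^{x_{j+1}}\frac{\mathrm dx}{(1-x^2)\rho(x)}&=2\pi\tan\frac{\pi p}2, & j&=1,\dots,n-1.
\end{align}
If $\alpha<0$, we also have
\begin{align}\label{eq:end}
N\int_{x_n}^{1}\frac{\mathrm dx}{(1-x^2)\rho(x)}=\pi\tan\frac{\pi p}2+\pi\tan\Big(\pi\big(\alpha+\tfrac12\big)\Big),
\end{align}
and consequently $\operatorname{sgn}N=\operatorname{sgn}(2\alpha+p+1)$. Likewise, $\operatorname{sgn}N=\operatorname{sgn}(2\beta+p+1)$ if $\beta<0$.
\end{pro}

\begin{proof}
Let $m(z)=\langle1/(z-x)\rangle$. By~\eqref{eq:Pearson},
\begin{align}\label{eq:homogeneous}
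(\sigma\rho)'=\Big(\tau+p\sigma\frac{P'}P\Big)\rho .
\end{align}
Integrate this against $1/(z-x)$. After an integration by parts the left hand side gives $(\sigma m)'(z)+1$. On the right, partial fractions in $x$ and~\eqref{eq:stationary} give
\begin{align*}
\Big\langle\frac{\tau(x)}{z-x}\Big\rangle&=\tau(z)m(z)+\alpha+\beta+2, &
\Big\langle\frac{\sigma(x)}{(x-x_j)(z-x)}\Big\rangle&=\frac{\sigma(z)m(z)}{z-x_j}+1 .
\end{align*}
Therefore
\begin{align}\label{eq:odem}
(\sigma m)'=\Big(\tau+p\sigma\frac{P'}P\Big)m+N .
\end{align}
On each component of $I\setminus\{x_1,\dots,x_n\}$ the density $\rho$ is analytic, so $m$ continues analytically from the upper half-plane. By~\eqref{eq:homogeneous} and~\eqref{eq:odem}, the function $T=\Re m/\rho$ satisfies $T'=N/(\sigma\rho)$ there. To find its one-sided limits we use
\begin{align*}
\operatorname{p.v.}\int_0^\infty\frac{u^{\mu-1}}{1-u}\dd u&=\pi\cot\pi\mu, & 0<\mu&<1 .
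\end{align*}

Near $x_j$, the density $\rho$ differs from $c|x-x_j|^p$, with $c>0$, by a function of class $C^{1,p}$ that is $O(|x-x_j|^{p+1})$. The Cauchy transform of the latter is locally $C^1$. Since $m(x_j)=0$, the formula above with $\mu=(p+1)/2$ gives
\begin{align*}
\Re m(x)=-c\pi\tan\frac{\pi p}2\,\operatorname{sgn}(x-x_j)\,|x-x_j|^p+O(|x-x_j|).
\end{align*}
Thus $T(x_j^\pm)=\mp\pi\tan(\pi p/2)$, which proves~\eqref{eq:equi}.

If $\alpha<0$, then $\rho(x)\sim c(1-x)^\alpha$ as $x\to1^-$, and the formula with $\mu=\alpha+1$ gives $\Re m(x)=-c\pi\cot(\pi\alpha)(1-x)^\alpha+O(1)$. So $T(1^-)=-\pi\cot\pi\alpha$, which proves~\eqref{eq:end}. Both angles in~\eqref{eq:end} lie in $(-\pi/2,\pi/2)$, so the right hand side has the sign of their sum.
\end{proof}

\begin{teo}\label{teo:Jacobi}
Let $w=(1-x)^\alpha(1+x)^\beta$ with $\alpha,\beta>-1$.
\begin{enumerate}
\item[i)] If $\alpha,\beta>-(1+p)/2$, there is exactly one stationary polynomial of each degree $n\geq1$, and it is the unique extremal polynomial.
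\item[ii)] In general, the extremal polynomial is unique whenever $n\geq\kappa(\alpha)+\kappa(\beta)$. It has the form $(x-1)^{\kappa(\alpha)}(x+1)^{\kappa(\beta)}R(x)$, where all zeros of $R$ are simple and lie in $(-1,1)$.
\end{enumerate}
\end{teo}

\begin{proof}
i) Along the path $p_t=(1-t)p+2t$ we have $\Theta_i=np_t+\alpha+\beta+1>(n-1)p\geq0$. We conclude as in Theorem~\ref{teo:logconcave}.

ii) Write an extremal polynomial as $(x-1)^k(x+1)^lR$, with $R(\pm1)\neq0$ and $d=\deg R$. By Proposition~\ref{pro:zeros}, the zeros of $R$ are simple, $k\leq\kappa(\alpha)$ and $l\leq\kappa(\beta)$. If $d\geq1$, then $R$ is extremal and stationary for the Jacobi weight with exponents $\alpha'=\alpha+kp$ and $\beta'=\beta+lp$. In view of i), it suffices to prove that $k=\kappa(\alpha)$ and $l=\kappa(\beta)$.

Suppose, by symmetry, that $k<\kappa(\alpha)$. Then $d\geq1$ and $2\alpha'+p+1\leq0$. The Hessian at a minimum is positive semidefinite, so $N':=dp+\alpha'+\beta'+1\geq0$. Proposition~\ref{pro:equi} now forces $N'=0$ and $2\alpha'+p+1=0$. It follows that
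\begin{align*}
2\beta'+p+1=-2(d-1)p\leq0 .
\end{align*}
In particular $l<\kappa(\beta)$, and Proposition~\ref{pro:equi} at the endpoint $-1$ gives $d=1$. But then $n=k+l+1<\kappa(\alpha)+\kappa(\beta)$, contrary to the hypothesis.
\end{proof}

\begin{rem}
The bound $-(1+p)/2$ in part i) cannot be lowered. If $\alpha=\beta<-(1+p)/2$ and $n=1$, then $N<0$, so $P(x)=x$ is a strict local maximum. By symmetry there are at least two extremal polynomials.
\end{rem}

\section{H\"older weights and the critical exponent}\label{sec:5}

We write $[V]_s$ for the H\"older seminorm of order $s$, and $\|V\|_s=\sup|V|+[V]_s$. In this section and the next we consider
\begin{align}\label{eq:class}
w(x)&=(1-x)^\alpha(1+x)^\beta e^{V(x)}, & \frac{p-1}2\leq\alpha,\beta&\leq B, & \|V\|_s&\leq B,
\end{align}
where $1-p<s<1$ and $B\geq1$. Positive constants $c$ and $C$ depend only on $p$, $s$ and $B$. In \S~\ref{subsec:ode} and \S~\ref{subsec:apriori} the function $V$ is assumed to be smooth, and $P$ is an arbitrary stationary polynomial.

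\subsection{A differential equation on the circle}\label{subsec:ode}

Let $0<\theta_1<\dots<\theta_n<\pi$ be such that the $\cos\theta_j$ are the zeros of $P$. From now on we number the zeros, and the quantities $\Theta_j$, so that $x_j=\cos\theta_j$. To the points $\eta$ of $\mathcal Z=\{0,\pi,\pm\theta_1,\dots,\pm\theta_n\}$ we attach the masses
\begin{align*}
q_0&=2\alpha+1, & q_\pi&=2\beta+1, & q_{\pm\theta_j}&=p,
\end{align*}
and we extend them periodically to $\mathcal Z+2\pi\Z$. They all lie in $[p,2B+1]$, and their sum over $\mathcal Z$ is $2N$. The function $r(\theta):=\frac12\rho(\cos\theta)|\sin\theta|$ is an even probability density on $(-\pi,\pi)$. It factors as
\begin{align*}
r&=hU, & h(\theta)&=e^{V(\cos\theta)}, & U(\theta)&=\mathrm{const}\cdot\prod_{\eta\in\mathcal Z}\Big|\sin\frac{\theta-\eta}2\Big|^{q_\eta},
\end{align*}
where $c\leq h\leq C$ and $[h]_s\leq C$. With $K(\zeta)=\frac12\cot\frac\zeta2$ we define, for $\Im\zeta>0$,
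\begin{gather*}
M(\zeta)=\int_{-\pi}^\pi K(\zeta-u)r(u)\dd u,\qquad
E(\zeta)=\int_{-\pi}^\pi K(\zeta-u)U(u)\dd h(u),\\
g(\zeta)=\sum_{\eta\in\mathcal Z}q_\eta K(\zeta-\eta).
\end{gather*}
The two integrals also converge absolutely for $\zeta\in\mathcal Z$. The partial fraction expansion of the cotangent gives
\begin{align}
-\Im M(\theta+\ii y)&=\int_\R\frac{y\,r(u)\dd u}{(\theta-u)^2+y^2}, \label{eq:PoissonM}\\
-\Im g(\theta+\ii y)&=\sum_{\eta\in\mathcal Z+2\pi\Z}\frac{y\,q_\eta}{(\theta-\eta)^2+y^2}\geq N\tanh\frac y2 . \label{eq:Poissong}
\end{align}

\begin{pro}
We have
\begin{align}\label{eq:odeM}
M'&=gM+\frac N2+E, & \Theta_j&=N+2E(\theta_j).
\end{align}
\end{pro}

\begin{proof}
We use the identities
\begin{align*}
K(\zeta-u)+K(\zeta+u)&=\frac{\sin\zeta}{\cos u-\cos\zeta}, &
K(\zeta-u)-K(\zeta+u)&=\frac{\sin u}{\cos u-\cos\zeta}.
\end{align*}
Since $r$ is even, the first one and~\eqref{eq:stationary} show that $M(\eta)=0$ for all $\eta\in\mathcal Z$. Since $Uh'$ is odd, the second one gives $2E(\theta_j)=-\langle\sigma V'/(x-x_j)\rangle$. The formula for $\Theta_j$ now follows from~\eqref{eq:ThetaJacobi}.

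The function $r$ is absolutely continuous, with $r'=gr+Uh'$, and $M'(\zeta)=\int_{-\pi}^\pi K(\zeta-u)r'(u)\dd u$. The addition formula for the cotangent reads
\begin{align*}
K(\zeta-u)K(u-\eta)=\tfrac14+K(\zeta-\eta)\big(K(\zeta-u)+K(u-\eta)\big).
\end{align*}
Multiply it by $q_\eta r(u)$, integrate, and sum over $\eta\in\mathcal Z$. As $M(\eta)=0$, the term $gr$ contributes $N/2+gM$ to $M'$.
\end{proof}

\subsection{An a priori estimate}\label{subsec:apriori}

We need to bound $E$ using only the H\"older norm of $h$, and with no information on the zeros. We use the inequality of Young~\cite{Young}. In the form needed here it states that, when $p+s>1$, $h$ is smooth and $\varphi$ is H\"older of order $p$ on a compact interval $J$,
\begin{align}\label{eq:Young}
\Big|\int_J\varphi\dd h\Big|\leq C_{p,s}\,[h]_s\Big(|J|^s\sup_J|\varphi|+|J|^{s+p}[\varphi]_{p,J}\Big).
\end{align}

We also introduce a local scale. As $y\to0^+$, the quantity $y|g(\theta+\ii y)|$ tends to $0$ or to one of the masses. By~\eqref{eq:Poissong} it is at least $Ny\tanh(y/2)$. Hence, when $N\geq1$, for each real $\theta$ we can choose $y(\theta)>0$ with
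\begin{align}\label{eq:scale}
y(\theta)\,\big|g(\theta+\ii y(\theta))\big|&=2B+3, & y(\theta)&\leq CN^{-1/2}.
\end{align}

\begin{pro}[A priori estimate]\label{pro:apriori}
There is $n_0=n_0(p,s,B)$ such that every stationary polynomial of degree $n\geq n_0$ satisfies, for all $j$, all real $\theta$ and all $y>0$,
\begin{gather}
|\Theta_j-N|\leq CN^{(1+p)/2}\leq\frac N2, \label{eq:Thetabound}\\
|E(\theta+\ii y)|\leq CN^{(1+p)/2}+Cr(\theta)y^{s-1},\qquad r(\theta)\leq CNy(\theta). \label{eq:Erbound}
\end{gather}
\end{pro}

\begin{proof}
Let $\Lambda=[U]_p$. It is finite because all the masses are at least $p$.

\emph{Step 1: $E$ is controlled by $\Lambda$.} For $|u|\leq\pi$ and $y\geq0$ we have $|K(u+\ii y)|\leq C/|u|$ and $|K'(u+\ii y)|\leq C/(u^2+y^2)$. Let $\zeta=\theta+\ii y$. In the definition of $E$, integrate over $|u-\theta|\leq\pi$ and write $U(u)=U(\theta)+(U(u)-U(\theta))$. For the first term, an integration by parts gives
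\begin{align*}
\Big|\int K(\zeta-u)\dd h(u)\Big|=\Big|\int K'(\zeta-u)\big(h(u)-h(\theta)\big)\dd u\Big|\leq Cy^{s-1}.
\end{align*}
For the second term put $\varphi(u)=K(\zeta-u)(U(u)-U(\theta))$. On each of the two intervals where $d\leq|u-\theta|\leq2d$ we have $\sup|\varphi|\leq C\Lambda d^{p-1}$ and $[\varphi]_p\leq C\Lambda/d$. By~\eqref{eq:Young}, these intervals contribute at most $C\Lambda d^{p+s-1}$. The sum over $d=\pi2^{-k}$, $k\geq1$, converges because $s>1-p$. At $\zeta=\theta_j$ the first term is absent. Thus
\begin{align}\label{eq:ELambda}
|E(\theta+\ii y)|&\leq C\Lambda+CU(\theta)y^{s-1}, & |E(\theta_j)|&\leq C\Lambda .
\end{align}

\emph{Step 2: the shape of $U$ at the local scale.} Fix $\theta$, and put $y=y(\theta)$, $\zeta=\theta+\ii y$ and $J=[\theta-y,\theta+y]$. By~\eqref{eq:Poissong} and~\eqref{eq:scale},
\begin{align}\label{eq:squares}
\sum_{\eta\in\mathcal Z+2\pi\Z}\frac{q_\eta\,y^2}{|\zeta-\eta|^2}\leq2B+3 .
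\end{align}
Call $\eta$ \emph{near} if $|\eta-\theta|\leq2y$. By~\eqref{eq:squares} there are at most $C$ near points. Let $g_1(z)=g(z)-\sum_{\eta\text{ near}}q_\eta/(z-\eta)$, so that $|g_1(\zeta)|\leq C/y$. If $u\in J$ and $\eta$ is not near, then $|u-\eta|\geq|\zeta-\eta|/\sqrt5$. Hence, by~\eqref{eq:squares} again,
\begin{align*}
|g_1(u)-g_1(\zeta)|\leq\sqrt{10}\,y\sum_\eta\frac{q_\eta}{|\zeta-\eta|^2}\leq\frac Cy .
\end{align*}
Since $U'/U=g$, there is a number $A=A(\theta)>0$ such that, on $J$,
\begin{align*}
U(u)&=Ae^{\psi(u)}\prod_{\eta\text{ near}}\Big|\frac{u-\eta}y\Big|^{q_\eta}, & \psi(\theta)&=0, & |\psi'|&\leq\frac Cy .
\end{align*}
The product has a bounded number of factors, with exponents in $[p,2B+1]$. Consequently
\begin{align}\label{eq:local}
\sup_JU&\leq CA, & [U]_{p,J}&\leq CAy^{-p}, & \int_JU\dd u&\geq cAy,
\end{align}
where the last bound follows from Jensen's inequality.

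\emph{Step 3: two bounds for $A$.} As $r$ is a probability density, \eqref{eq:local} gives $Ay\leq C$. By~\eqref{eq:PoissonM} it also gives $|M(\zeta)|\geq cA$. The function $-M$ maps the upper half-plane into itself, so the Schwarz--Pick lemma yields $|M'(\zeta)|\leq|\Im M(\zeta)|/y$. From~\eqref{eq:scale}, \eqref{eq:odeM} and~\eqref{eq:ELambda} we get
\begin{align*}
\frac{cA}y\leq\frac{(2B+2)|M(\zeta)|}y\leq|g(\zeta)M(\zeta)-M'(\zeta)|\leq\frac N2+C\Lambda+Cy^s\,\frac Ay .
\end{align*}
For large $n$ the last term can be absorbed on the left, because $y\leq CN^{-1/2}$. Hence
\begin{align}\label{eq:A}
\frac Ay&\leq C(N+\Lambda), &
Ay^{-p}&=\Big(\frac Ay\Big)^{\frac{1+p}2}(Ay)^{\frac{1-p}2}\leq C(N+\Lambda)^{\frac{1+p}2}.
\end{align}

\emph{Step 4: conclusion.} Take two points $\theta,\theta'$ with $y(\theta)\geq y(\theta')$. If $|\theta-\theta'|\leq y(\theta)$, use the second bound in~\eqref{eq:local}. Otherwise use the first bound at both points. In either case~\eqref{eq:A} gives
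\begin{align*}
|U(\theta)-U(\theta')|\leq C(N+\Lambda)^{\frac{1+p}2}|\theta-\theta'|^p .
\end{align*}
So $\Lambda\leq C(N+\Lambda)^{(1+p)/2}$. Since $\Lambda$ is finite and $(1+p)/2<1$, this implies $\Lambda\leq CN^{(1+p)/2}$. The assertions now follow from~\eqref{eq:odeM}, \eqref{eq:ELambda}, \eqref{eq:local} and~\eqref{eq:A}.
\end{proof}

\subsection{Uniqueness in large degree}

\begin{teo}\label{teo:Holder}
Let $w=(1-x)^\alpha(1+x)^\beta e^{V}$, where $\alpha,\beta\geq(p-1)/2$ and $V$ is H\"older continuous of order $s>1-p$ on $[-1,1]$. Then the extremal polynomial is unique for all $n\geq n_0$, where $n_0$ depends only on $p$, $s$ and an upper bound for $\alpha$, $\beta$ and $\|V\|_s$.
\end{teo}

\begin{proof}
We may assume $s<1$. Choose $B$ as in~\eqref{eq:class} with $\|V\|_s\leq B-1$, and let $n\geq n_0(p,s,B)$.

Consider first any weight~\eqref{eq:class} with smooth $V$. Along the admissible path $(1-x)^\alpha(1+x)^\beta e^{tV}$ all the $\Theta_j$ are positive, by~\eqref{eq:Thetabound}. Proposition~\ref{pro:continuation} and Theorem~\ref{teo:Jacobi}~i) show that there is exactly one stationary polynomial. It is the unique extremal polynomial.

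Let $w_t$ be a family of such weights for which $\varphi=\partial_t\log w_t$ does not depend on $t$. By the implicit function theorem the zeros are $C^1$ functions of $t$. From~\eqref{eq:derivatives}, \eqref{eq:stationary} and~\eqref{eq:Theta} we get
\begin{align}\label{eq:flow}
\frac{\mathrm dx_j}{\mathrm dt}&=\frac{1-x_j^2}{\Theta_j}\Big\langle\frac{\varphi(x)-\varphi(x_j)}{x-x_j}\Big\rangle, &
\frac{\mathrm d}{\mathrm dt}\log\min F&=\langle\varphi\rangle .
\end{align}

Now let $V$ be only H\"older continuous. Choose smooth $V_l\to V$ uniformly, with $\|V_l\|_s\leq\|V\|_s$. Fix a real polynomial $\varphi$. For $|t|\leq t_0$, with $t_0$ small and independent of $l$, we have $\|V_l+t\varphi\|_s\leq B$. By~\eqref{eq:flow} and~\eqref{eq:Thetabound}, the zeros of the corresponding extremal polynomials are Lipschitz in $t$, with constant $2\|\varphi'\|_\infty/N$. By the Arzel\`a--Ascoli theorem a subsequence converges to a continuous path $\xi(t)$. The point $\xi(t)$ minimizes the functional $F_t$ associated with $we^{t\varphi}$.

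Let $\xi^*$ be any minimizer of $F_0$, with polynomial $P^*$. Minimality of $\xi(t)$ and of $\xi^*$ gives
\begin{align*}
F_t(\xi(t))-F_0(\xi(t))\leq F_t(\xi^*)-F_0(\xi^*).
\end{align*}
Divide by $t$ and let $t\to0$ from both sides. We find that $\int\varphi|P^*|^pw\dd x$ equals the same integral for the polynomial with zeros $\xi(0)$. So this integral has the same value for all extremal polynomials $P^*$. Since $\varphi$ is arbitrary, they all have the same modulus on $[-1,1]$. Being monic with real zeros, they coincide.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{pro}\label{pro:sharp}
The weight $w(x)=1+|x|^{1-p}$ on $(-1,1)$, whose logarithm is H\"older continuous of order $1-p$, has at least two extremal polynomials in every odd degree.
\end{pro}

\begin{proof}
A unique extremal polynomial of odd degree would be odd. By Proposition~\ref{pro:zeros}~i) it would be $xR(x)$, with $R$ even and $R(0)\neq0$. The even function $v=|R|^pw$ satisfies $v(x)=v(0)(1+|x|^{1-p})+O(x^2)$, with $v(0)>0$. Passing to $(x-\delta)R(x)$, with $\delta>0$ small, changes~\eqref{eq:problem} by
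\begin{align*}
&\int_0^1\delta^p\chi(x/\delta)\,v(x)\dd x, & \chi(u)&:=|u-1|^p+|u+1|^p-2u^p .
\end{align*}
We have $|\chi(u)|\leq Cu^{p-2}$ for $u>0$, and $\chi(u)\sim-p(1-p)u^{p-2}$ at infinity. The term $O(x^2)$ therefore contributes $O(\delta^2)$. The constant term contributes
\begin{align*}
v(0)\,\frac{(1+\delta)^{p+1}+(1-\delta)^{p+1}-2}{p+1}=O(\delta^2).
\end{align*}
The remaining term contributes
\begin{align*}
v(0)\,\delta^2\int_0^{1/\delta}\chi(u)u^{1-p}\dd u\sim-p(1-p)\,v(0)\,\delta^2\log\frac1\delta .
\end{align*}
The total is negative for small $\delta$, a contradiction.
\end{proof}

\section{Asymptotics on the interval}\label{sec:6}

Put $f(\theta)=w(\cos\theta)|\sin\theta|$. The geometric mean and the Szeg\H{o} phase of the weight are
\begin{align*}
G&=\exp\Big(\frac1\pi\int_0^\pi\log f(u)\dd u\Big), &
\gamma(\theta)&=\frac{\sin\theta}\pi\int_0^\pi\frac{\log f(u)-\log f(\theta)}{\cos u-\cos\theta}\dd u .
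\end{align*}
Thus $\gamma$ is the conjugate function of $\log f$.

\begin{teo}[Bernstein--Szeg\H{o} formula for $0<p<1$]\label{teo:asymptotics}
Let $w$ be as in Theorem~\ref{teo:Holder}, and let $P_n$ be the extremal polynomial of degree $n$. As $n\to\infty$,
\begin{align}\label{eq:BS}
2^{n-1}f(\theta)^{1/p}P_n(\cos\theta)=G^{1/p}\cos\Big(n\theta+\frac{\gamma(\theta)}p\Big)+o(1),
\end{align}
uniformly on compact subsets of $(0,\pi)$. The zeros $\cos\theta_j$ of $P_n$ satisfy $n\theta_j=j\pi+O(1)$ for $1\leq j\leq n$, and
\begin{align}\label{eq:zeros}
n\theta_j+\frac{\gamma(\theta_j)}p=\Big(j-\frac12\Big)\pi+o(1),
\end{align}
uniformly for $\theta_j$ in a compact subset of $(0,\pi)$.
\end{teo}

\begin{proof}
Assume $s<1$ and fix $B$ as in the proof of Theorem~\ref{teo:Holder}. In Steps 1--4 the function $V$ is smooth, and all error terms are uniform for $\|V\|_s\leq B$.

The starting point is the weight $w_*=(1-x^2)^{(p-1)/2}$. For this weight the polynomial $2^{-n}\sin((n+1)\theta)/\sin\theta$ has $r$ proportional to $|\sin((n+1)\theta)|^p$. This density is symmetric about each of its zeros, so $M(\theta_j)=0$ for all $j$. The polynomial is therefore stationary, and it is extremal by Theorem~\ref{teo:Jacobi}. With $c_p=\frac1\pi\int_0^\pi\sin^pu\dd u$, the data for $w_*$ are
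\begin{align*}
\theta_j&=\frac{j\pi}{n+1}, & \min F&=2^{-np}\pi c_p, & G_*&=2^{-p}, & \gamma_*(\theta)&=p\Big(\theta-\frac\pi2\Big).
\end{align*}
Let $\varphi=\log(w/w_*)$ and $w_t=w_*e^{t\varphi}$, $0\leq t\leq1$. These weights satisfy~\eqref{eq:class}, and~\eqref{eq:flow} becomes
\begin{align}\label{eq:thetaflow}
\frac{\mathrm d\theta_j}{\mathrm dt}&=-\frac1{\Theta_j}\int_{-\pi}^\pi H(\theta_j,u)\,r(u)\dd u, &
H(\theta,u)&:=\sin\theta\,\frac{\varphi(\cos u)-\varphi(\cos\theta)}{\cos u-\cos\theta}.
\end{align}
Note that $\frac1{2\pi}\int_{-\pi}^\pi H(\theta,u)\dd u=\gamma(\theta)-\gamma_*(\theta)$.

We record two properties of $H$. The function $\varphi$ is a linear combination of $V$ and $\log(1\mp x)$. For $\theta,u\in(0,\pi)$, the part of $H$ that comes from $V$ is bounded by $C|u-\theta|^{s-1}$. The kernels that come from $\log(1-x)$ and $\log(1+x)$ have constant sign, and their means are $\theta-\pi$ and $\theta$. Hence
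\begin{align}\label{eq:HL1}
\int_{-\pi}^\pi|H(\theta,u)|\dd u&\leq C, & 0<\theta&<\pi .
\end{align}
Moreover, the ball $\|V\|_s\leq B$ is compact in the uniform norm. By uniform integrability, the map $(\theta,V)\mapsto H(\theta,\cdot)\in L^1$ is continuous on the product of $(0,\pi)$ with this ball. So, for $\theta$ in a compact set, the kernels $H(\theta,\cdot)$ form a compact subset of $L^1$, and the phases $\gamma$ are equicontinuous.

\emph{Step 1: the density $r$ is bounded.} Let $\Delta(t)=\max_j|(n+1)\theta_j(t)-j\pi|$, so that $\Delta(0)=0$. Since $N=np+O(1)$, we can write
\begin{align*}
\sum_{\eta\in\mathcal Z+2\pi\Z}q_\eta\delta_\eta=\frac N\pi\dd u+\mathrm d\varepsilon(u),
\end{align*}
where $\varepsilon$ is periodic and $|\varepsilon|\leq C(1+\Delta)$. An integration by parts gives
\begin{align}\label{eq:gformula}
g(\zeta)&=-\ii N-\int_\R\frac{\varepsilon(u)\dd u}{(\zeta-u)^2}, & |g(\theta+\ii y)+\ii N|&\leq\frac{C(1+\Delta)}y .
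\end{align}
By~\eqref{eq:scale} it follows that $Ny(\theta)\leq C(1+\Delta)$, and then $r\leq C(1+\Delta)$ by~\eqref{eq:Erbound}. Now~\eqref{eq:thetaflow}, \eqref{eq:HL1} and~\eqref{eq:Thetabound} give $|\Delta'|\leq C(1+\Delta)$ almost everywhere. By Gr\"onwall's inequality,
\begin{align}\label{eq:bounded}
\Delta&\leq C, & r&\leq C, & 0\leq t&\leq1 .
\end{align}
In particular $n\theta_j=j\pi+O(1)$.

\emph{Step 2: averages of $r$.} By~\eqref{eq:bounded}, \eqref{eq:PoissonM} and the Schwarz--Pick lemma, $|M'(\theta+\ii y)|\leq C/y$. By~\eqref{eq:Erbound}, $E=o(N)$ uniformly for $y\geq1/N$. Solve~\eqref{eq:odeM} for $M$ and use~\eqref{eq:gformula}. For a suitable constant $C_0$ we get
\begin{align}\label{eq:Mlimit}
M(\theta+\ii y)&=-\frac\ii2+O\Big(\frac1{Ny}\Big)+o(1), & y&\geq\frac{C_0}N,
\end{align}
uniformly in $\theta$, $y$ and $t$. Taking $y$ fixed, we see from~\eqref{eq:PoissonM} that $r\to1/(2\pi)$ in the weak-$*$ topology of $L^\infty$, along any sequence of choices of $t$ and $V$. As $r$ is bounded, the convergence is uniform on compact sets of test functions in $L^1$.

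\emph{Step 3: the zeros and the norm.} Each $\theta_j(t)$ moves by $O(1/n)$, and $\Theta_j=np\,(1+o(1))$. For $\theta_j=\theta_j(1)$ in a compact set, integration of~\eqref{eq:thetaflow} and Step 2 give
\begin{align*}
(n+1)\theta_j-j\pi=-\frac{\gamma(\theta_j)-\gamma_*(\theta_j)}p+o(1),
\end{align*}
which is~\eqref{eq:zeros}. In the same way $\langle\varphi\rangle\to\log(G/G_*)$, so the second equation in~\eqref{eq:flow} gives, at $t=1$,
\begin{align}\label{eq:norm}
\min F=2^{-(n-1)p}\,\pi c_p\,G\,(1+o(1)).
\end{align}

\emph{Step 4: the local shape.} Let $t=1$, and take any sequence of zeros $\theta_j$, $j=j(n)$, in a compact subset of $(0,\pi)$. The function $V$ may also vary with $n$. In the coordinate $\zeta=\theta_j+z/n$ the zeros converge to the lattice $\pi\Z$, by~\eqref{eq:zeros}. After subtraction of a constant, which does not affect~\eqref{eq:gformula}, the rescaled functions $\varepsilon$ converge boundedly and almost everywhere to the corresponding function for this lattice with masses $p$. Hence
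\begin{align*}
g_n(z):=\frac1n\,g\Big(\theta_j+\frac zn\Big)\longrightarrow p\cot z,\qquad\Im z>0 .
\end{align*}
Fix $R\notin\pi\Z$, $R>0$, and subtract from $g_n$ its principal parts in $|z|<R$. By~\eqref{eq:gformula} and reflection, the difference is $O(1/|\Im z|)$ on $|z|=R$. Multiplying by $z^2-R^2$ and using the maximum principle, we see that it is locally bounded in the disc. By Vitali's theorem it converges there. Since $U'/U=g$ and $[\log h]_s\leq C$, it follows that
\begin{align*}
r\Big(\theta_j+\frac xn\Big)=A_n\big(|\sin x|^p+o(1)\big),
\end{align*}
locally uniformly in $x\in\R$. The constants $A_n$ are bounded, by~\eqref{eq:bounded}.

Insert this in~\eqref{eq:PoissonM} at the point $\theta_j+\ii L/n$ and compare with~\eqref{eq:Mlimit}. Letting first $n\to\infty$ and then $L\to\infty$, we find $\pi c_pA_n\to1/2$. Every $\theta$ lies within $O(1/n)$ of a zero, so~\eqref{eq:zeros} gives
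\begin{align*}
r(\theta)=\frac1{2\pi c_p}\Big|\cos\Big(n\theta+\frac{\gamma(\theta)}p\Big)\Big|^p+o(1),
\end{align*}
uniformly on compact sets. Since $f(\theta)|P_n(\cos\theta)|^p=2r(\theta)\min F$, this and~\eqref{eq:norm} prove~\eqref{eq:BS} in absolute value. The signs agree by~\eqref{eq:zeros}, because $P_n(\cos\theta)$ has the sign $(-1)^j$ on $(\theta_j,\theta_{j+1})$.

\emph{Step 5: general $V$.} Take smooth $V_l\to V$ uniformly, with $\|V_l\|_s\leq B$. For each fixed $n\geq n_0$, the extremal polynomials for $V_l$ converge to the extremal polynomial for $V$, which is unique by Theorem~\ref{teo:Holder}. The quantities $f$, $G$ and $\gamma$ converge as well. The error terms above are uniform in $l$, so the formulas pass to the limit.
\end{proof}

\begin{rem}
For $w\equiv1$ we have $G=1/2$ and $\gamma(\theta)=\theta-\pi/2$. The unique polynomial of least deviation in $L^p(-1,1)$ therefore satisfies
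\begin{align*}
2^{n-1}(2\sin\theta)^{1/p}P_n(\cos\theta)=\cos\Big(\Big(n+\frac1p\Big)\theta-\frac\pi{2p}\Big)+o(1).
\end{align*}
At $p=2$ this expression is Laplace's formula for the Legendre polynomials~\cite{Szego}. At $p=1$ it is exact and gives the Chebyshev polynomials of the second kind. In general~\eqref{eq:BS} has the same form as in the convex range~\cite{KP1,KP2}. Proposition~\ref{pro:sharp} shows that the condition $s>1-p$ is sharp for uniqueness. We do not claim that it is necessary for~\eqref{eq:BS}.
\end{rem}

\end{document}
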